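\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\begin{document}
\title[Prolongation without regularity]{Prolongation without Regularity and
Sharp Bounds on Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
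\begin{abstract}
We show that every linear differential operator of weighted finite-type is
equivalent to a connection. No regularity or surjectivity is asked of its
symbol, and the contact structure in the theorem of Eastwood and Gover may be
replaced by any filtered manifold or bracket-generating distribution.
Finite-type is decided by a single injectivity condition on the complexified
symbol. On contact manifolds we bound the prolongation by the order and rank
alone. In dimension three a scalar operator of order $k$ has at most
$1^3+2^3+\cdots+k^3$ independent solutions, and this is attained for every~$k$.
We also find the exact maximum for systems of even order and arbitrary rank. In
dimension $2n+1$ the scalar maximum has order of growth $k^{2n+2}$.
\end{abstract}
\maketitle

\section{Introduction}

To prolong a linear differential operator $D:E\to F$ is to adjoin derivatives
of the unknown section as new unknowns until the system closes up as a
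connection. When this succeeds, the rank of the new bundle bounds the dimension
of the solution space and the curvature obstructs the existence of solutions.
The classical theory is surveyed in~\cite{spencer} and made explicit for many
geometric operators in~\cite{bceg}. In the presence of a non-integrable
distribution $H$, the appropriate symbol is the weighted one of
Morimoto~\cite{morimoto}.

On a contact manifold, Eastwood and Gover~\cite{eg} consider an operator of
weighted order $k$ whose symbol $S_\perp^k\otimes E\to F$ has kernel $K_H$, and
form the spaces
$$K_H^\ell=(S_\perp^\ell\otimes K_H)\cap(S_\perp^{k+\ell}\otimes E),
\qquad\ell\geq0.$$
Here $S_\perp^j$ is dual to the degree $j$ part of the enveloping algebra of the
Heisenberg algebra. Their main theorem \cite[\S5]{eg} has three hypotheses: the
symbol is surjective, the $K_H^\ell$ have constant rank ({\em regularity\/}),
and they vanish for large $\ell$ ({\em finite-type\/}). It identifies the
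solutions of $D$ with the parallel sections of a bundle of rank
\begin{equation}\label{egrank}
\textstyle r=\sum_{j<k}\rank(S_\perp^j\otimes E)+\sum_{\ell\geq0}\dim K_H^\ell.
\end{equation}
They also raise the problem of bounding these spaces {\em a priori}, and solve
it by Kostant's theorem when the symbol is a Cartan product.

There are several extensions. For regular finite-type operators on filtered
manifolds with locally trivial symbol algebra generated in degree one,
Neusser~\cite{neusser1} obtains an equivalent first order system with injective
symbol. In \cite{neusser2} she obtains a connection on regular infinitesimal
flag manifolds, for symbols governed by representation theory. Involutive
systems are studied in~\cite{dmm}. Kruglikov~\cite{kruglikov} bounds symmetry
algebras of filtered structures by the least dimension of their pointwise
Tanaka algebras. Khavkine~\cite[Appendix~A]{khavkine} reduces classical
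finite-type systems to flat connections when the dimension of the local
solution space is constant.

In this article we remove all the hypotheses except finite-type, and we address
the problem of {\em a priori\/} bounds for arbitrary symbols. The number
(\ref{egrank}) has an analogue $r(x)\leq\infty$ at each point of any manifold
with a filtration of its vector fields (see~\S\ref{symbols}), and finite-type at
$x$ means that $r(x)<\infty$. For distributions, our first result reads as
follows.

\begin{theorem}\label{main}
Let $M$ be connected and of dimension at least two. Let $H\subseteq TM$ be a
subbundle whose brackets of length at most $s$ span $TM$ everywhere; the ranks
of its derived flag may vary. Suppose $D:E\to F$ is locally a matrix of
polynomials of degree at most $k$ in sections of~$H$, with smooth coefficients.
Then $D$ is of finite-type at $x$ if and only if its ordinary $k^{\rm th}$ order
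symbol $E_x\otimes\C\to F_x\otimes\C$ is injective at every complex covector
that does not annihilate~$H_x$.

If this holds for all $x$, there is a vector bundle $\T$ with a connection and a
homomorphism $\T\to E$ which, over every open set, identifies the parallel
sections with the solutions of~$D$. One may take $\rank\T=r(x)$ near any
given~$x$, and $\rank\T=r$ globally if $r$ is constant. The solution space has
dimension at most $\min_xr(x)$.
\end{theorem}

Now let $e=\rank E$ and put
\begin{equation}\label{defB}
\mu=\frac{k^2e(e+1)}2,\qquad
B(k,e)=\frac{\mu(\mu+1)}4+\frac{k(2e+1)\mu}6.
\end{equation}
In particular, $B(k,1)=k^2(k+1)^2/4=1^3+2^3+\cdots+k^3$.

\begin{theorem}\label{mainthree}
For a finite-type operator of weighted order $k$ on a $3$-dimensional contact
manifold, $r(x)\leq B(k,e)$ and $K_H^\ell=0$ for $\ell>ke+\mu-3$. If $k$ is even
or $e=1$, there is such an operator on the Heisenberg group with exactly
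$B(k,e)$ independent solutions, and neither bound can be lowered.
\end{theorem}

\begin{theorem}\label{mainhigher}
For a finite-type operator of weighted order $k$ on a contact manifold of
dimension $2n+1$,
$$r(x)\leq(n+2)\big(e(ke)^{2n}\big)^{1+1/n}.$$
For $e=1$, the greatest possible dimension of the solution space lies between
$k^{2n+2}/(2n+2)$ and $(n+2)k^{2n+2}$.
\end{theorem}

The scalar Cartan product operators of \cite[\S6]{eg} have at most
$\binom{k+2n}{2n+1}$ independent solutions, so they fall short of the maximum by
a factor of order~$k$. Two questions remain. In dimension three, for odd
$k\geq3$ and $e\geq2$, we prove a bound smaller than $B(k,e)$ but show it to be
sharp only asymptotically in~$k$. For $n\geq2$ we determine the exponent of $k$
but not the leading constant.

The finite-type criterion is proved in Section~\ref{symbols}. It is the
counterpart for linear operators of Tanaka's criterion for graded Lie
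algebras~\cite{tanaka}. Section~\ref{general} constructs the connection, and
Theorem~\ref{main} is a special case of Proposition~\ref{criterion} and
Theorem~\ref{generaltheorem}. The upper bounds are proved in
Section~\ref{contact} and the operators realising the lower bounds are
constructed in Section~\ref{extremal}.

\section{Symbols and the finite-type condition}\label{symbols}

Throughout, $M$ is a connected smooth manifold of dimension at least two,
bundles are real, and differential operators are linear and of finite order. We
write $\cA=C^\infty(M)$ and $\fm_x$ for the ideal of functions vanishing at~$x$.
The sections of any vector bundle form a finitely generated $\cA$-module.

\begin{definition}
A {\em filtration\/} is a chain of finitely generated $\cA$-modules
$$0=\cF^0\subseteq\cF^1\subseteq\cdots\subseteq\cF^s=\cF^{s+1}=\cdots
=\Gamma(TM)\quad\mbox{with }[\cF^i,\cF^j]\subseteq\cF^{i+j}.$$
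\end{definition}

If every $\cF^i$ is the module of sections of a subbundle, then $M$ is a
{\em filtered manifold}. A subbundle $H$ as in Theorem~\ref{main}
{\em generates\/} a filtration, in which $\cF^i$ is spanned by brackets of at
most $i$ sections of~$H$.

Let $\cD^j(E)$ be the left $\cA$-module of operators $\Gamma(E)\to\cA$ spanned by
$$X_1\cdots X_p\lambda,\quad\mbox{where }\lambda\in\Gamma(E^*),\enskip
X_a\in\cF^{i_a},\enskip i_1+\cdots+i_p\leq j,$$
and let $\cD^j(E)=0$ for $j<0$. By the Leibniz rule $\cD^j(E)$ is finitely
generated, and every differential operator $\Gamma(E)\to\cA$ lies in
some~$\cD^j(E)$. We say that $D:E\to F$ has {\em weighted order\/} $k\geq1$ if
$\Gamma(F^*)\circ D\subseteq\cD^k(E)$. On a contact manifold this is
compatibility in the sense of~\cite{eg}. Put $\cI^j=\cD^{j-k}(F)\circ D$ and
\begin{equation}\label{defQ}
Q_x^j=\frac{\cD^j(E)}{\cD^{j-1}(E)+\fm_x\cD^j(E)+\cI^j},\qquad
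Q_x=\bigoplus_{j\geq0}Q_x^j,\qquad r(x)=\dim Q_x.
\end{equation}
We call $Q_x$ the {\em symbol module\/} and say that $D$ is of
{\em finite-type\/} at $x$ if $r(x)<\infty$.

Write $G_x$ for the result of (\ref{defQ}) when $E$ is the trivial line bundle
and $D=0$. Since functions commute with operators modulo lower weighted order,
$G_x$ is a graded algebra. It is generated by the image of the
finite-dimensional graded Lie algebra
$$\textstyle\fn_x=\bigoplus_{i=1}^s\cF^i/(\cF^{i-1}+\fm_x\cF^i).$$
The operator $D$ has a {\em symbol\/} $\sigma_x\in G_x^k\otimes\Hom(E_x,F_x)$,
and $Q_x$ is the cokernel of the map of left modules
$G_x\otimes F_x^*\to G_x\otimes E_x^*$ that it defines.

On a filtered manifold $G_x$ is the enveloping algebra $U(\fn_x)$, as explained
in \cite{morimoto,neusser2}. In the contact case the annihilator of
$G_x^\ell\sigma_x(F_x^*)$ in $S_\perp^{k+\ell}\otimes E$ is $K_H^\ell$. Hence
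$Q_x^{k+\ell}$ is dual to $K_H^\ell$ at~$x$, and $r(x)$ agrees
with~(\ref{egrank}).

The following lemma reduces finite-type to commutative algebra. For the
Heisenberg algebra, the strict decrease established in its proof goes back to
McCoy~\cite{mccoy}.

\begin{lemma}\label{trace}
Let $\fn$ be a finite-dimensional positively graded real Lie algebra and $Q$ a
finitely generated graded $U(\fn)$-module. If $m=\dim Q/[\fn,\fn]Q$ is finite,
then $\dim Q$ is at most the result of applying $t\mapsto t(t+1)/2$ to $m$ a
total of $\dim[\fn,\fn]$ times.
\end{lemma}
\begin{proof}
We use induction on $\dim[\fn,\fn]$, there being nothing to prove if it is zero.
Choose a non-zero homogeneous $Z\in[\fn,\fn]$ of greatest degree. It is central,
and the inductive hypothesis for $\fn/\R Z$ bounds $\dim Q/ZQ$. The numbers
$\lambda_i=\dim Z^iQ/Z^{i+1}Q$ are non-increasing. Suppose
$\lambda_i=\lambda_{i+1}>0$. Then $Z^iQ/Z^{i+2}Q$ is free of rank $\lambda_i$
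over $\R[Z]/(Z^2)$, and $\fn$ acts by matrices over this ring. The element $Z$
acts with trace $\lambda_iZ\neq0$, although it is a sum of commutators. This is
impossible, so the $\lambda_i$ decrease strictly until they vanish. As $Z$ has
positive degree, $Z^iQ=Z^{i+1}Q$ forces $Z^iQ=0$. Therefore
$\dim Q\leq\lambda_0(\lambda_0+1)/2$.
\end{proof}

Write $\bar G_x=G_x/[\fn_x,\fn_x]G_x$ and $\bar Q_x=Q_x/[\fn_x,\fn_x]Q_x$. The
algebra $\bar G_x$ is commutative. A {\em character\/} is a unital algebra
homomorphism $\chi:G_x\to\C$, and it is {\em trivial\/} if it vanishes in all
positive degrees.

\begin{proposition}\label{criterion}
The operator $D$ is of finite-type at $x$ if and only if $\chi(\sigma_x)$ is
injective on $E_x\otimes\C$ for every non-trivial character~$\chi$. In that
case, if $\bar G_x$ is a polynomial algebra on $d$ homogeneous generators, then
\begin{equation}\label{bezout}
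\dim\bar Q_x\leq e(ke)^d.
\end{equation}
\end{proposition}
\begin{proof}
The fibre of the $\bar G_x$-module $\bar Q_x$ at $\chi$ is dual to
$\ker\chi(\sigma_x)$. By the Nullstellensatz, $\bar Q_x$ is finite-dimensional
if and only if its support is finite. The support is invariant under the
weighted action of $\C^\times$, so this happens if and only if it contains no
non-trivial character. Now apply Lemma~\ref{trace}.

For (\ref{bezout}), the $e\times e$ minors of the symbol over $\bar G_x$ have
degree~$ke$, annihilate $\bar Q_x$, and have no non-zero complex zero in common.
Hence $d$ generic linear combinations of them form a regular sequence. The
quotient by this sequence has dimension at most $(ke)^d$, and $\bar Q_x$ is
generated over it by $e$ elements.
\end{proof}

On a filtered manifold $\bar G_x$ is the symmetric algebra of
$\fn_x/[\fn_x,\fn_x]$. For the filtration generated by a subbundle $H$ it is the
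symmetric algebra of~$H_x$. Indeed, $H_x$ generates $G_x$, and the ordinary
principal symbol defines a homomorphism from $\bar G_x$ to the symmetric algebra
of $T_xM$ extending the inclusion of~$H_x$. The characters are then the complex
covectors on $H_x$, and Proposition~\ref{criterion} becomes the criterion in
Theorem~\ref{main}. In both cases $\dim\fn_x$ is bounded on~$M$, so
(\ref{bezout}) and Lemma~\ref{trace} show that {\em $r$ is bounded if it is
everywhere finite}.

\begin{remark}
Let $D$ be homogeneous and left-invariant on the simply-connected group of a
positively graded Lie algebra~$\fn$. Evaluation at the identity pairs
$U(\fn)^j\otimes E^*$ perfectly with the $E$-valued polynomials of weighted
degree~$j$. Under this pairing
\begin{equation}\label{model}
(Q^j)^*=\{\mbox{polynomial solutions of weighted degree }j\}.
\end{equation}
So this model has infinitely many independent solutions if the criterion fails.
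Otherwise it has exactly~$r$, by Theorem~\ref{generaltheorem} below.
\end{remark}

\section{General prolongation}\label{general}

Fix a filtration and an operator $D$ of finite-type at every point. We shall
first replace $D$ by a connection together with an algebraic constraint, and
then absorb the constraint into the connection. In place of constant rank we use
the following form of Nakayama's Lemma.

\begin{lemma}\label{nakayama}
Let $\cN\subseteq\cD^j(E)$ be a finitely generated submodule. If $\cN$ spans
$Q_x^j$, then it spans $Q_y^j$ for all $y$ near~$x$. If it spans $Q_x^j$ for
every~$x$, then $\cD^j(E)=\cN+\cD^{j-1}(E)+\cI^j$.
\end{lemma}
\begin{proof}
Let $\cN'$ denote the last sum and let $L_1,\dots,L_p$ generate $\cD^j(E)$. If
$\cN$ spans $Q_x^j$, then $L_a\equiv\sum_bm_{ab}L_b\bmod\cN'$ with
$m_{ab}\in\fm_x$. So $f_x=\det(\Id-m)$ satisfies $f_x(x)=1$ and
$f_x\cD^j(E)\subseteq\cN'$, which gives the first assertion. For the second, a
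partition of unity gives a locally finite sum $1=\sum_\alpha g_\alpha
f_{x_\alpha}$. Express each $f_{x_\alpha}L_a$ in terms of one fixed finite set of
generators of $\cN'$, multiply by $g_\alpha$, and add the coefficients.
\end{proof}

The module $Q_x$ is generated in degree zero under operators of degree at
most~$s$. If $s$ consecutive pieces $Q_x^j$ vanish, then so do all later ones.
It follows that $Q_x^j=0$ for $j\geq s\,r(x)$ and, using Lemma~\ref{nakayama},
that $r$ is upper semicontinuous.

Suppose for the moment that $r$ is bounded and choose $N$ so that $Q_x^j=0$ for
all $x$ and $j>N$. For $0\leq j\leq N$ choose a bundle $\T_j$ and an operator
$P_j:E\to\T_j$, with components in $\cD^j(E)$, such that
\begin{equation}\label{spanning}
\Gamma(\T_j^*)\circ P_j\mbox{ spans }Q_x^j\mbox{ for every }x.
\end{equation}
We take $\T_0=E$ and $P_0=\Id$. For $j>0$ one possible choice is a trivial
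bundle, with a list of generators of $\cD^j(E)$ as the components of~$P_j$. Let
$\T=\bigoplus_j\T_j$, let $P=(P_j):E\to\T$, and let $\pi:\T\to E$ be the
projection, so that $\pi P=\Id$.

\begin{proposition}\label{constrained}
There are a connection $\nabla'$ on $\T$ and a homomorphism
$A:\T\to\T\oplus F$ such that, over every open set, $\pi$ and $P$ induce inverse
isomorphisms
$$\{\Sigma\mbox{\rm\ s.t.\ }\nabla'\Sigma=0\mbox{\rm\ and }A\Sigma=0\}\cong
\{\sigma\mbox{\rm\ s.t.\ }D\sigma=0\}.$$
\end{proposition}
\begin{proof}
By Lemma~\ref{nakayama} and induction on~$j$, every element of $\cD^j(E)$ lies
in $\Gamma(\T^*)\circ P+\cI^j$. Any bundle $W$ is a summand of a trivial one.
Hence any differential operator $E\to W$ can be written as $\Phi P+RD$, with
$\Phi:\T\to W$ a homomorphism and $R$ a differential operator. Choose a
connection $\nabla''$ on $\T$ and write $\nabla''P=\Phi P+RD$ in this way. Then
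$\nabla'=\nabla''-\Phi$ is a connection with $\nabla'P=RD$.

By induction on its order, any differential operator on $\T$ is a homomorphism
plus an operator factoring through~$\nabla'$. In particular,
$$(P\pi-\Id,\,D\pi)=A+R'\nabla'$$
for a homomorphism $A$ and a differential operator~$R'$. If $\nabla'\Sigma=0$
and $A\Sigma=0$, then $\sigma=\pi\Sigma$ satisfies $P\sigma=\Sigma$ and
$D\sigma=0$. Conversely, if $D\sigma=0$, then $\Sigma=P\sigma$ is annihilated by
$\nabla'$ and by $(P\pi-\Id,D\pi)$, and so also by~$A$.
\end{proof}

The rank of $A$ may vary, so we cannot pass to its kernel. Instead we arrange
for the constraint to be a consequence of curvature.

\begin{lemma}\label{absorb}
Let $\nabla'$ be a connection on $\T$ and $A:\T\to W$ any homomorphism. There is
a homomorphism $C:W\to\Lambda^1\otimes\T$ such that, for local sections,
$$(\nabla'+CA)\Sigma=0\iff\nabla'\Sigma=0\mbox{\rm\ and }A\Sigma=0.$$
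\end{lemma}
\begin{proof}
It suffices to choose $C$ so that $A$ annihilates every parallel section of
$\nabla'+CA$. Fix $x\in M$, with co\"ordinates and trivialisations nearby. At
$x$, the $(1,2)$-component of the curvature of $\nabla'+CA$ has the form
$$bA(x)+\Psi(c),\quad\mbox{where }c=C(x),\enskip
b=(\partial_1C_2-\partial_2C_1)(x),$$
and $\Psi$ is a polynomial map. The assignment $C\mapsto(b,c)$ is a continuous
linear surjection from the Fr\'echet space of all $C$ onto a finite-dimensional
space~$V$. Consider
$$\{(b,c,[v])\in V\times\mathbb{P}(\T_x)\mbox{ s.t.\ }A(x)v\neq0\mbox{ and }
bA(x)v+\Psi(c)v=0\}.$$
Since $A(x)v\neq0$, the equation imposes $\rank\T$ independent conditions
on~$b$. So this set, if non-empty, is a manifold of dimension $\dim V-1$. Its
image in $V$ is a countable union of compact null sets and is therefore meagre.
The map $C\mapsto(b,c)$ is open, so for all $C$ outside a meagre set the kernel
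of the curvature at $x$ lies in $\ker A(x)$.

By Baire's Theorem, one $C$ has this property at every point of a countable
dense subset of~$M$. A parallel section $\Sigma$ is annihilated by the
curvature. Thus $A\Sigma$ vanishes on a dense subset of its domain, and hence
identically.
\end{proof}

\begin{theorem}\label{generaltheorem}
Suppose $M$ carries a filtration and $D:E\to F$ is of finite-type at every
point.
\begin{enumerate}
\item If $r$ is bounded, there is a bundle $\T$ with a connection $\nabla$ and a
homomorphism $\pi:\T\to E$ inducing, over every open set, an isomorphism
$$\{\Sigma\mbox{\rm\ s.t.\ }\nabla\Sigma=0\}\cong
\{\sigma\mbox{\rm\ s.t.\ }D\sigma=0\}.$$
Boundedness is automatic if $M$ is compact, if $M$ is a filtered manifold, or if
the filtration is generated by a subbundle.
\item If $r$ is constant, the $Q^j$ are vector bundles and one may take
$\T=\bigoplus_j(Q^j)^*$.
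\item In all cases, such a connection exists near each $x$ on a bundle of
rank~$r(x)$. The solution space on $M$ has dimension at most $\min_xr(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), combine Proposition~\ref{constrained} and Lemma~\ref{absorb}.
Boundedness follows from upper semicontinuity in the first case and was shown in
\S\ref{symbols} in the other two.

For (2), the functions $\dim Q_x^j$ are upper semicontinuous with constant sum,
so each is constant. By Lemma~\ref{nakayama} and its proof, operators giving a
basis of $Q_x^j$ give a basis nearby, in which all other operators have smooth
coefficients. Thus $Q^j$ is a vector bundle. It is a quotient of the trivial
bundle on a finite set of generators of~$\cD^j(E)$. A splitting of this quotient
defines $P_j:E\to(Q^j)^*$ satisfying~(\ref{spanning}).

For (3), take the components of $P_j$ to represent a basis of~$Q_x^j$. By
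Lemma~\ref{nakayama}, condition (\ref{spanning}) holds near~$x$ and the higher
$Q^j$ vanish there, so the construction applies on a neighbourhood. This also
shows that the set where a solution has zero germ is both open and closed. Hence
global solutions inject into the solutions on a small connected neighbourhood of
any~$x$, of which at most $r(x)$ are independent.
\end{proof}

\begin{remark}
On a contact manifold, part (2) recovers the conclusion of \cite{eg}, with the
same rank, and does not need the symbol to be surjective. The pair $(\nabla',A)$
is obtained by differentiation and linear algebra, and it already yields the
curvature obstructions. The choice of $C$ is generic rather than explicit. The
hypothesis $\dim M\geq2$ is necessary. On a line, the system $\sigma'=0$,
$f\sigma=0$ has a solution sheaf that is not locally constant if $f\not\equiv0$
vanishes on an interval.
\end{remark}

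\section{Bounds on contact manifolds}\label{contact}

Suppose now that $M$ is a contact manifold of dimension $2n+1$. Fix a point at
which $D$ is of finite-type and drop it from the notation. Then $Q$ is a
finite-dimensional graded module over the enveloping algebra $U$ of the
Heisenberg algebra. This has generators $X_a,Y_a$ of degree one and $Z$ of
degree two, with $[X_a,Y_a]=Z$ and the other brackets zero. Also
$\bar Q=Q/ZQ$. The next proof adapts Joseph's argument for Bernstein's
inequality (see~\cite{coutinho}).

\begin{proposition}\label{joseph}
If $m=\dim\bar Q$, then $\dim Q\leq(n+2)m^{1+1/n}$.
\end{proposition}
\begin{proof}
Let $\nu$ be least with $Z^\nu Q=0$, so that $\dim Q\leq m\nu$. We claim that the
monomials $Z^iX^\alpha Y^\beta$ with $i+|\alpha|+|\beta|<\nu$ act on $Q$ by
linearly independent operators. Suppose a non-trivial combination
$\sum c_{i\alpha\beta}Z^iX^\alpha Y^\beta$ acts as zero, and choose
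$(\alpha,\beta)$ occurring in it with $|\alpha|+|\beta|$ maximal. On ordered
monomials, $[X_a,\cdot\,]$ acts as $Z\,\partial/\partial Y_a$ and $[Y_a,\cdot\,]$
as $-Z\,\partial/\partial X_a$. Taking iterated commutators, we find that
$Z^{|\alpha|+|\beta|}\sum_ic_{i\alpha\beta}Z^i$ acts as zero. This is a non-zero
polynomial of degree less than~$\nu$, whereas the minimal polynomial of $Z$ has
degree~$\nu$. The claim follows.

These operators commute with~$Z$, and $Q$ has $m$ generators over $\R[Z]$.
Therefore
$$\frac{\nu^{2n+1}}{(2n+1)!}\leq\binom{\nu+2n}{2n+1}\leq m\dim Q\leq m^2\nu.$$
The inequality of arithmetic and geometric means gives
$(2n+1)!\leq(n+2)^{2n}$, whence $\nu\leq(n+2)m^{1/n}$.
\end{proof}

Together with (\ref{bezout}) for $d=2n$, this proves the upper bounds in
Theorem~\ref{mainhigher}.

\subsection{The 3-dimensional case}
For $n=1$ we can be exact. Write $S=U/ZU=\R[X,Y]$ and $\kappa=k(e+1)$, and
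recall $\mu$ from~(\ref{defB}).

By Proposition~\ref{criterion}, the symbol over $S$ is injective at every point
of~$\C\mathbb{P}^1$. This forces $\rank F\geq e+1$, since a square determinant
would have a zero. The images of the symbol sweep out a subvariety of dimension
at most $e$ in $\mathbb{P}(F\otimes\C)$, and the kernel of a generic real linear
map $F\to\R^{e+1}$ misses it. Composing with such a map preserves finite-type
and replaces $Q$ by a module of which it is a quotient. For upper bounds we may
therefore suppose that $\rank F=e+1$. Then $Q$ is the cokernel of a map
$\delta:U^{e+1}\to U^e$ whose entries have degree~$k$.

The polynomial $h$ below is the Castelnuovo polynomial that De Naeghel and
Marconnet \cite{dnm} attach to a rank one module such as $\ker\delta$. We derive
what we need directly.

\begin{proposition}\label{cyclic}
Suppose $\rank F=e+1$. The kernel of $Z$ on $Q$ is a cyclic graded module $S/J$
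of dimension~$\mu$, generated in degree $\kappa-2$. If $h(t)$ is the Hilbert
series of $S/J$ with its generator placed in degree zero, then the top degree of
$Q$ is $\kappa-2+\deg h$ and
\begin{equation}\label{dimQ}
\dim Q=\frac\mu2+\frac{k(2e+1)\mu}6+\frac{h'(1)}2.
\end{equation}
\end{proposition}
\begin{proof}
Grade $U^{e+1}$ with its generators in degree~$k$, and let
$\bar\delta:S^{e+1}\to S^e$ be the reduction of~$\delta$. As $S$ has global
dimension two, $\ker\bar\delta$ is free. It has rank one because the cokernel
$\bar Q$ is finite-dimensional. If its generator has degree~$g$, then the
Hilbert series of $\bar Q$ is $(e-(e+1)t^k+t^g)/(1-t)^2$. This is a polynomial
only if $g=\kappa$, in which case it equals
\begin{equation}\label{barq}
\bar q(t)=(1+t+\cdots+t^{k-1})^2\sum_{i=0}^{e-1}(e-i)t^{ki}.
\end{equation}
Thus $\deg\bar q=\kappa-2$, $\bar q(1)=\mu$, and
$\bar q'(1)=\mu\big(k-1+k(e-1)/3\big)$.

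Given $\bar u\in\ker\bar\delta$, lift it to $u\in U^{e+1}$ and write
$\delta u=Zw$. The class of $w$ in $Q$ is independent of the lift and is
annihilated by~$Z$. Every element of $Q$ annihilated by $Z$ arises in this way.
We obtain an $S$-linear surjection from $\ker\bar\delta$ onto $\ker Z$, lowering
degree by two. So $\ker Z$ is cyclic with its generator in degree $\kappa-2$. It
contains the top graded piece of~$Q$, which gives the statement about the top
degree.

If $q(t)$ is the Hilbert series of~$Q$, then the exact sequence
$$0\to\ker Z\to Q\xrightarrow{\,Z\,}Q\to\bar Q\to0$$
gives
\begin{equation}\label{series}
(1-t^2)q(t)=\bar q(t)-t^\kappa h(t).
\end{equation}
At $t=1$ this says that $h(1)=\mu$. Differentiating at $t=1$ gives
$2q(1)=\kappa\mu-\bar q'(1)+h'(1)$, which is~(\ref{dimQ}).
\end{proof}

\begin{theorem}\label{upperthree}
In dimension three, $\dim Q\leq B(k,e)$ and $Q^j=0$ for $j>\kappa+\mu-3$. If
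$\rank F=e+1$, then $\dim Q=B(k,e)$ if and only if $Q^{\kappa+\mu-3}\neq0$. If
$k$ is odd, then
\begin{equation}\label{oddbound}
\dim Q\leq B(k,e)-\frac{(e^3-e)(6ek^2-3e-2)}{48}.
\end{equation}
\end{theorem}
\begin{proof}
We may suppose that $\rank F=e+1$. Since $S/J$ is generated in degree zero, the
coefficients of $h$ are positive integers up to its degree, and their sum
is~$\mu$. So $\deg h\leq\mu-1$ and $h'(1)\leq\mu(\mu-1)/2$. Equality holds in
either if and only if $h=1+t+\cdots+t^{\mu-1}$. The first assertions now follow
from Proposition~\ref{cyclic}.

Suppose $k$ is odd. Putting $t=-1$ in (\ref{barq}) and (\ref{series}) gives
$h(-1)=(-1)^{e+1}\lceil e/2\rceil$. Let $J$ contain a non-zero form of
degree~$c$. After a linear change of variables, the lexicographic initial ideal
of $J$ contains~$Y^c$. Then $S/J$ has a basis $Y^iX^j$, where $0\leq i<c$ and
$0\leq j<l_i$ for some integers~$l_i$. Each $i$ contributes $0$ or $(-1)^i$ to
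$h(-1)$. Hence $-\lfloor c/2\rfloor\leq h(-1)\leq\lceil c/2\rceil$, which forces
$c\geq e$. Therefore $h$ begins $1+2t+\cdots+et^{e-1}$, and $h'(1)$ is greatest
when the remaining $\tau=\mu-e(e+1)/2$ dimensions lie in distinct consecutive
degrees. Thus
$$h'(1)\leq\sum_{i=0}^{e-1}i(i+1)+\sum_{i=e}^{e+\tau-1}i
=\frac{\mu(\mu-1)}2-\frac{(e^3-e)(6ek^2-3e-2)}{24},$$
and (\ref{oddbound}) follows from~(\ref{dimQ}).
\end{proof}

Since $Q^{k+\ell}$ is dual to $K_H^\ell$, this proves the upper bounds in
Theorem~\ref{mainthree}.

\section{Extremal operators}\label{extremal}

On the Heisenberg group $\R^3$ we use the left-invariant vector fields
$$X=\partial/\partial x,\qquad Y=\partial/\partial y+x\,\partial/\partial z,
\qquad Z=\partial/\partial z,$$
and give $x,y,z$ the weights $1,1,2$. By Theorem~\ref{upperthree} and
(\ref{model}), a homogeneous finite-type operator with $e+1$ components is
extremal as soon as it has {\em one\/} non-zero polynomial solution of weighted
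degree $N=\kappa+\mu-3$. We obtain this solution from an ordinary differential
equation.

\begin{lemma}\label{ode}
Let $D$ be left-invariant and homogeneous of degree~$k$. Let $D_0$ be obtained
from it by substituting $d/dx$, $x$, $1$ for $X$, $Y$, $Z$. Suppose that $v(x)$
is a vector of formal power series with $D_0v=O(x^{N-k+1})$. Suppose also that
its coefficient of $x^a$ is non-zero for some $a\leq N$ with $a\equiv N\bmod2$.
Then $Q^N\neq0$.
\end{lemma}
\begin{proof}
The series $D(\exp(z)v)=\exp(z)D_0v$ has no terms of weighted degree $N-k$. So
the part of $\exp(z)v$ of weighted degree $N$ is a solution of~$D$. Its
coefficient of $x^az^{(N-a)/2}$ is non-zero.
\end{proof}

Below, $(a)_k$ denotes $a(a-1)\cdots(a-k+1)$, and $(\xi,\eta)\in\C^2$ are the
values of a character on $X$ and~$Y$. Note that $YX$ becomes $x\,d/dx$ in~$D_0$.

\begin{proposition}\label{odd}
If $k$ is odd, the scalar operator
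$$D=\Big(X^k-Y^k,\enskip X\prod_{\ell=1}^{(k-1)/2}(YX-2k\ell Z)\Big)$$
is of finite-type and has $Q^N\neq0$ for $N=k^2+2k-3$.
\end{proposition}
\begin{proof}
The forms $\xi^k-\eta^k$ and $\xi(\xi\eta)^{(k-1)/2}$ have no common zero other
than the origin, so $D$ is of finite-type. Let
$v=\sum_{\ell\geq0}c_\ell x^{2k\ell}$, where $c_0=1$ and
$(2k(\ell+1))_k\,c_{\ell+1}=c_\ell$. The first component of $D_0$
annihilates~$v$. The second annihilates the terms with $\ell\leq(k-1)/2$. Thus
$D_0v=O(x^{k^2+k-1})$. As $N$ is even and $N-k+1=k^2+k-2$, Lemma~\ref{ode}
applies with $a=0$.
\end{proof}

\begin{proposition}\label{even}
If $k$ is even and $e\geq1$, there is a homogeneous left-invariant finite-type
operator of degree~$k$, with $e$ unknowns and $e+1$ components, having
$Q^N\neq0$ for $N=\kappa+\mu-3$.
\end{proposition}
\begin{proof}
Let $L=ke/2$ and partition $\{0,\dots,L-1\}$ into sets $I_1,\dots,I_e$ of
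size~$k/2$. For real parameters $\epsilon$ and $b_0,\dots,b_{L-1}$, define the
components of $D(f_1,\dots,f_e)$ by
\begin{align*}
R_0&=X^kf_1-Y^kf_e,\\
R_i&=\prod_{\ell\in I_i}\big(YX-(b_\ell+k(i-1))Z\big)f_i
+\epsilon\big(X^kf_{i+1}+Y^kf_{i-1}\big),\qquad1\leq i\leq e,
\end{align*}
where $f_0=f_{e+1}=0$.

We first check finite-type for small $\epsilon\neq0$. The symbol of
$(R_1,\dots,R_e)$ at $(\xi,\eta)$ is tridiagonal. Its determinant is
$(\xi\eta)^L$ times a polynomial in $\epsilon$ with constant term~$1$. This
settles the case $\xi\eta\neq0$. If $\eta=0\neq\xi$, the symbols of
$R_0,\dots,R_{e-1}$ are non-zero multiples of $f_1,\dots,f_e$. If
$\xi=0\neq\eta$, the same holds for $R_2,\dots,R_e,R_0$.

Next we choose the parameters. Substitute $f_i=c_ix^{a+k(i-1)}$ into the
components $R_1,\dots,R_e$ of~$D_0$. The $i^{\rm th}$ of them becomes
$(\Gamma(a)c)_i\,x^{a+k(i-1)}$, where $\Gamma(a)$ is the tridiagonal matrix with
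$$\Gamma_{ii}=\prod_{\ell\in I_i}(a-b_\ell),\qquad
\Gamma_{i,i+1}=\epsilon\,(a+ki)_k,\qquad\Gamma_{i,i-1}=\epsilon.$$
Put $a_\ell=k-1+\kappa\ell$ and consider the $L$ equations
\begin{equation}\label{roots}
\det\Gamma(a_\ell)=0,\qquad0\leq\ell<L,
\end{equation}
for the $L$ unknowns $b_\ell$. When $\epsilon=0$ we have
$\det\Gamma(a)=\prod_\ell(a-b_\ell)$. So $b_\ell=a_\ell$ is a solution, and the
Jacobian there is diagonal and invertible because the $a_\ell$ are distinct. By
the implicit function theorem, (\ref{roots}) has a real solution for all
small~$\epsilon$. Fix one with $\epsilon\neq0$ small enough for finite-type.

Finally, define
$$v_i=\sum_{\ell\geq0}c_{\ell,i}\,x^{a_\ell+k(i-1)}$$
recursively, starting from $c_{0,1}=1$. The superdiagonal entries of
$\Gamma(a_\ell)$ are non-zero. Its first $e-1$ rows therefore have a
one-dimensional kernel, and we let $c_\ell$ be the vector in this kernel with
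the given first entry~$c_{\ell,1}$. We then define $c_{\ell+1,1}$ by
$(a_{\ell+1})_k\,c_{\ell+1,1}=c_{\ell,e}$. Since $a_{\ell+1}-k=a_\ell+ke$ and
$(d/dx)^kx^{k-1}=0$, the components $R_0,\dots,R_{e-1}$ of $D_0v$ vanish. For
$\ell<L$, equation (\ref{roots}) shows that $c_\ell$ is also annihilated by the
last row of $\Gamma(a_\ell)$. Hence $D_0v$ vanishes to order at least
$$a_L+k(e-1)=ke+\mu-1>N-k+1.$$
Both $\kappa$ and $\mu$ are even, so $N$ is odd and Lemma~\ref{ode} applies with
$a=k-1$.
\end{proof}

By Theorem~\ref{upperthree} and (\ref{model}), the operators in these two
propositions have $B(k,e)$ independent solutions and
$K_H^{ke+\mu-3}\neq0$ whenever $ke+\mu\geq3$. This completes the proof of
Theorem~\ref{mainthree}.

\begin{example}
For $k=2$ and $e=1$ we obtain the system
$$X^2f=Y^2f,\qquad YXf=Zf.$$
Its nine solutions are
\begin{gather*}
1,\quad x,\quad y,\quad x^2+y^2,\quad xy+z,\quad xz,\\
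x^3+xy^2+2yz,\quad x^4+4xyz+2z^2,\quad x^5+10xz^2.
\end{gather*}
More generally, consider $(X^2-Y^2,\,YX+cZ)$ for a function~$c$. It is
everywhere of finite-type, and $r=9$ where $c=-1$. Where $c=1/2$, its symbol is
equivalent over $\C$ to that of $(X^2,Y^2)$, for which $r=8$ by \cite[\S6]{eg}.
If $c$ takes both values, the operator is not regular. Theorem~\ref{main} still
provides a connection.
\end{example}

\begin{remark}
For $k=1$ the bound (\ref{oddbound}) is $e(e+1)(2e+1)/6$, which is attained by
the examples in \cite[\S3]{eg}. For odd $k\geq3$ and $e\geq2$ we do not know
whether (\ref{oddbound}) is attained. However, if $D$ is the operator of
Proposition~\ref{even} of degree $k-1$, then $(XD,YD)$ is of finite-type, has
degree~$k$, and has at least $B(k-1,e)$ independent solutions. So for every
fixed $e$ the maximum is $(1+O(1/k))\,k^4e^2(e+1)^2/16$.
\end{remark}

It remains to prove the lower bound in Theorem~\ref{mainhigher}.

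\begin{proposition}
On the Heisenberg group of dimension $2n+1$ there is a scalar finite-type
operator of weighted order $k$ with at least $k^{2n+2}/(2n+2)$ independent
solutions.
\end{proposition}
\begin{proof}
Let $D$ be the extremal scalar operator of degree $k$ in dimension three, with
symbol module~$Q$. Decompose $Q$ into homogeneous Jordan chains for~$Z$. By
Proposition~\ref{cyclic} and the equality $h=1+t+\cdots+t^{k^2-1}$, exactly one
chain ends in each degree $2k-2+j$ with $0\leq j<k^2$. By (\ref{barq}), every
chain starts in degree at most $2k-2$. The $j^{\rm th}$ chain thus has length at
least $1+j/2$, and the number $\lambda_i$ of chains of length greater than $i$
is at least $k^2-2i$.

Now impose $D$ in each of the $n$ triples $(X_a,Y_a,Z)$. The resulting operator
is of finite-type by Proposition~\ref{criterion}. Its symbol module is the
$n$-fold tensor power of $Q$ over~$\R[Z]$. The tensor product of chains over
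$\R[Z]$ has the length of the shortest factor, so this module has dimension
$$\sum_{i\geq0}\lambda_i^n\geq\int_0^{k^2/2}(k^2-2t)^n\,dt
=\frac{k^{2n+2}}{2n+2}.$$
The conclusion follows from~(\ref{model}).
\end{proof}

\end{document}
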